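# Joint Alignment under Arbitrary Noise: Sharp Thresholds for Efficient Recovery

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recovery of $n$ labels in $\mathbb Z_m$ from noisy pairwise differences, where each pair is observed with probability $p$. Let $h$ be the smallest squared Hellinger distance between the noise law and a nontrivial shift of it. We give a polynomial-time algorithm that recovers all labels whenever
$$nph\ge(1+\epsilon)\max\{\log n,\,m\}.$$
Nothing else is assumed about the noise, the alphabet or the sampling rate. Both terms have the right constant. Every estimator fails when $nph\le(1-\epsilon)\log n$. For growing $m\le\sqrt n$, there is a noise law with $nph=(1-\epsilon)m$ on which low-degree polynomials fail. For the random corruption model, we determine the sharp low-degree threshold for all $m\le n^{1-\delta}$ and attain it in polynomial time.

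## 1 Introduction

### 1.1 Statistical and computational limits

A discrete estimation problem raises two questions: how much data determine the unknowns, and how much data let us find them quickly. Chen and Candès [5] showed that for joint alignment the two answers agree, provided that the alphabet is fixed and the noise is regular. They asked whether their main regularity assumption can be removed, and whether a gap opens when the alphabet grows. This paper addresses both questions.

### 1.2 A joint alignment problem

Let $G=\mathbb Z_m$ with $m\ge2$, and let $x\in G^n$ be unknown. Each pair $i<j$ belongs to a set $\Omega$ independently with probability $p$. For these pairs we observe
$$y_{ij}=x_i-x_j+\eta_{ij},\qquad \eta_{ij}\overset{\text{i.i.d.}}{\sim}P,$$
and we put $y_{ji}=-y_{ij}$. The parameters $m,p,P$ are known and may depend on $n$. *Exact recovery* means finding $x$, up to a common shift, with probability $1-o(1)$.

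Write $P_l(y)=P(y-l)$ and $H^2(Q,Q')=\frac12\sum_y(\sqrt{Q(y)}-\sqrt{Q'(y)})^2$. Set
$$\rho(l)=H(P,P_l),\qquad h=\min_{l\ne0}\rho^2(l),\qquad d=np,\qquad M=\max\{m,\log n\}.$$
The function $\rho$ is even, subadditive and at most 1. Let $P^{ij}_l$ be the law of $y_{ij}$ when $x_i-x_j=l$. For either order of $i$ and $j$, we have $H(P^{ij}_l,P^{ij}_{l'})=\rho(l-l')$.

The main theorem of [5] takes $m$ fixed, $d$ at least a large multiple of $\log n$, and $P$ symmetric. It makes two further assumptions:

- **(A1)** $m\min_yP(y)$ is bounded away from zero.
- **(A2)** The divergences $\mathsf{KL}(P\|P_l)$, $l\neq0$, are within a constant factor of each other.

Under these conditions, the projected power method succeeds once $d\min_{l\neq0}\mathsf{KL}(P\|P_l)\ge4.01\log n$, or alternatively once $dh>1.01\log n$.

### 1.3 Our contributions

We remove all of these hypotheses and allow $m$ to grow. For every noise law, the information limit $dh=\log n$ is attained in polynomial time as long as $m\le\log n$. We also prove a low-degree lower bound, which indicates that this range of $m$ cannot be enlarged by any constant factor. The algorithm differs from the projected power method, and its running time is a polynomial of large degree.

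## 2 Algorithm

### 2.1 Three building blocks

**Robust voting.** For $\tau\in(0,1/8]$ and distributions $Q,Q'$, let
$$\phi_{Q,Q'}=\frac{\sqrt{Q'}+\tau\sqrt Q}{\sqrt Q+\tau\sqrt{Q'}}\qquad(0/0=1).$$
Suppose that estimates $\hat x_j$ are available on a set $U$, and that $i\notin U$. Say that a label $b$ *beats* a label $a$ if
$$\prod_{j\in U:\,(i,j)\in\Omega}\phi_{P^{ij}_{a-\hat x_j},\,P^{ij}_{b-\hat x_j}}(y_{ij})\ge1.$$
The vote assigns to $i$ a label $a$ minimizing $\operatorname{rad}(a)=\max\{\rho(b-a):b\text{ beats }a\}$. This construction comes from robust Hellinger testing [3, 4].

**The list SDP.** The input is a set $U$, a radius $r$, and nonempty lists $\mathcal D_{ij}\subseteq G$ for $i<j$ in $U$. For each pair, let $Q$ be the average of $P_l$ over $l\in\mathcal D_{ij}$. Let $g_l=\log\frac{P_l+Q}{2Q}$ on the support of $Q$, and $g_l=0$ elsewhere. Define the scores
$$F_{ij}(l)=\begin{cases}\mathbb 1\{(i,j)\in\Omega\}\,\big(g_l(y_{ij})+\mathbb E_Qg_l\big),&l\in\mathcal D_{ij},\\-pr^2,&l\notin\mathcal D_{ij}.\end{cases}$$
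We maximize $\sum_{i<j}\sum_l\nu_{ij}(l)F_{ij}(l)$ over distributions $\nu_{ij}$ on $G$ with $\nu_{ji}(l)=\nu_{ij}(-l)$ and $\nu_{ii}=\delta_0$, subject to
$$X^\chi:=\Big[\sum\nolimits_l\nu_{ij}(l)\chi(l)\Big]_{i,j\in U}\succeq0\quad\text{for every character }\chi\text{ of }G.$$
This feasible set is the non-unique games relaxation of [2].

To round, draw $\hat l_{ij}\sim\nu_{ij}$ for $i<j$. If $\hat l_{ij}\notin\mathcal D_{ij}$, replace it by any element of $\mathcal D_{ij}$. Put $\hat l_{ji}=-\hat l_{ij}$ and $\hat l_{jj}=0$. Then pick $j\in U$ uniformly and return $\hat x_i=\hat l_{ij}$ for all $i\in U$.

**Path sums.** Let $K$ be a subgroup of $G$, and let $\mathcal C$ be a family of cosets of $K$ with positive $P$-mass. For $C\in\mathcal C$, fix $y_C\in C$. For $a\in K$ and a character $\chi$ of $K$, put
$$P_C(a)=\frac{P(y_C+a)}{P(C)},\qquad \hat P_C(\chi)=\sum_{a\in K}P_C(a)\chi(a),\qquad\theta_\chi=\sum_{C\in\mathcal C}P(C)|\hat P_C(\chi)|^2.$$
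Define $g_\chi(y_C+a)=\chi(a)\overline{\hat P_C(\chi)}$, with $g_\chi=0$ outside the cosets in $\mathcal C$. Then
$$|g_\chi|\le1,\qquad g_\chi(y+a)=\chi(a)g_\chi(y)\ \ (a\in K),\qquad\mathbb E_Pg_\chi=\mathbb E_P|g_\chi|^2=\theta_\chi.\tag{1}$$

Fix a root vertex $o$ and estimates $z_j$ of $x_j-x_o$, with $z_o=0$. For $j<k$, let
$$Y^\chi_{jk}=\frac{\mathbb 1\{(j,k)\in\Omega\}\,g_\chi(y_{jk}-z_j+z_k)}{p\theta_\chi},\qquad Y^\chi_{kj}=\overline{Y^\chi_{jk}}.$$
Take $L=2+\lceil\log n/\log(1+\epsilon/4)\rceil$. Given a set $U$ that excludes $i$ and $o$, and a set $S$ of nontrivial characters of $K$, define
$$W_i^\chi=|U|^{-(L-1)}\sum_\sigma w_\sigma\prod_{(j,k)\in\sigma}Y^\chi_{jk},\qquad\Phi_i(l)=\frac1{|S|}\sum_{\chi\in S}W_i^\chi\,\overline{\chi(l)}.$$
Here $\sigma$ ranges over the self-avoiding paths of $L$ edges from $i$ to $o$ with interior in $U$. The weights $w_\sigma$ do not depend on the data and lie within $1/n$ of 1. Appendix C chooses them so that $W_i^\chi$ can be computed in time $n^{O(1/\epsilon)}$. Such path sums, and their evaluation by color coding [1], come from community detection [11, 16].

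### 2.2 The procedure

Assume that $dh\ge(1+\epsilon)M$ with $0<\epsilon<1$. By discarding observations at random, we may arrange that $dh=(1+\epsilon)M$. Note that $M\le n$.

Let $\gamma=\epsilon/100$. Reserve a root $o$ and three disjoint sets $V_{\rm tar},V_{\rm rel},V_{\rm anc}$ of $\lceil\gamma n\rceil$ vertices each (target, relay and anchor). The vertices outside $V_{\rm tar}\cup V_{\rm rel}$ are initially *active*. To *consume* a block means to take a set of unreserved active vertices in a fixed order, read only the pairs joining it to active vertices (including its own), and then deactivate it.

**Stage 1: localization.** Start with $\hat x=0$ and $r=1$. While $r^2>h\log M$, do the following.

1. Consume a block of $\lceil n\sqrt h/r\rceil$ vertices.
2. Run the list SDP on the block, with radius $4r$ and lists $\{l:\rho(l-\hat x_i+\hat x_j)\le2r\}$.
3. Re-estimate every remaining active vertex by a vote from the block, with $\tau=1/8$.
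4. Halve $r$.

Afterwards, set $r_*=\sqrt{h\log M}$, $z_i=\hat x_i-\hat x_o$ and $B_i=\{a:\rho(a-z_i)\le2r_*\}$. The balls $B_i$ stay fixed from now on.

**Stage 2: lists.** Start with $K=G$, and repeatedly apply the first case that holds. Unless stated otherwise, $\mathcal C$ contains all cosets of positive mass.

- **(a)** If $|K|\le M^{0.99}$, put $\Lambda_i=K$ and stop.
- **(b)** If some $\chi\ne1$ has $d\theta_\chi\ge M^{0.1}$, consume $\lceil\log^2M\rceil$ blocks of size $\lfloor n/\log^4M\rfloor$. For each remaining active $i\ne o$, compute $W_i^\chi$ through each block. Let $\hat W_i$ be the median of these values, taken separately in the real and imaginary parts.
  - If $\chi$ has order greater than $M^{0.03}$, put $\Lambda_i=\{l\in K:|\chi(l)-\hat W_i|\le2M^{-0.04}\}$ and stop.
  - Otherwise, replace $z_i$ by some $z_i'\in B_i\cap(z_i+K)$ for which $\chi(z_i'-z_i)$ is the value of $\chi$ nearest to $\hat W_i$, if there is one. Then replace $K$ by $\ker\chi$.
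- **(c)** Otherwise, let $\mathcal C$ consist of the cosets of mass at least $hM^{-0.02}$, and let $S=\{\chi\ne1:d\theta_\chi\ge1+\epsilon/2\}$. Consume all unreserved active vertices as one block. Put $\Lambda_i=\{l\in K:|\Phi_i(l)|\ge1/2\}$, emptying this list if it has more than $M^{0.2}$ elements, and stop.

Finally, run the list SDP on $V_{\rm anc}$ with radius $8r_*$ and lists
$$\mathcal D_{ij}=\{z_i-z_j\}\cup\big[(z_i-z_j+\Lambda_i-\Lambda_j)\cap(B_i-B_j)\big].$$

**Stage 3: voting.** Let $V'$ be the set of all vertices outside $V_{\rm tar}\cup V_{\rm rel}\cup V_{\rm anc}$. With $\tau=\epsilon/100$, vote from $V_{\rm anc}$ to $V_{\rm rel}$, then from $V_{\rm rel}$ to $V'$, and then from $V'$ to $V_{\rm tar}$.

We run these stages for $O(1/\epsilon)$ target sets that cover $[n]$ and all contain vertex 1. The outputs are aligned at that vertex. Holding out vertices in this way follows [17]. Running times count real arithmetic operations.

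## 3 Statistical models and main results

Some of our lower bounds concern estimators of *degree at most $D$*. For each $\Omega$, such an estimator is a sum of functions that each involve at most $D$ of the $y_{ij}$. We say that *degree $D$ fails* if, for uniformly random $x$, every such $f$ and every $\varphi:G\to\mathbb R$ obey
$$\mathbb E\big(f-\varphi(x_1-x_2)\big)^2\ge(1-O(1/n))\operatorname{Var}\varphi(x_1-x_2).$$
Failure at large degree is standard evidence of computational hardness [18, 20]. It is not a proof of hardness for all algorithms.

### 3.1 Random corruption model

In this model $P=\pi_0\delta_0+(1-\pi_0)\mathsf{Unif}(G)$. Thus $\rho^2(l)=h$ for all $l\ne0$, and
$$\frac{\pi_0^2}{2\pi_0+4/m}\le h=\Big(\sqrt{\pi_0+\tfrac{1-\pi_0}m}-\sqrt{\tfrac{1-\pi_0}m}\Big)^2\le\min\Big\{\pi_0,\ \frac{m\pi_0^2}{4(1-\pi_0)}\Big\}.\tag{2}$$

**Theorem 1.** *Fix $\epsilon,\delta\in(0,1)$, and consider the random corruption model with $m\le n^{O(1)}$.*

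1. *If $d\pi_0^2\ge1+\epsilon$ and $dh\ge(1+\epsilon)\log n$, then exact recovery is possible in polynomial time.*
2. *If $dh\le(1-\epsilon)\log n$, then every estimator fails with probability tending to one for uniformly random $x$.*
3. *If $d\pi_0^2\le1-\epsilon$, $d\to\infty$ and $m\le n^{1-\delta}$, then degree $n^{\delta/6}$ fails.*

When $d\gg\log^2n$ and $m\le n^{1-\delta}$, the bounds (2) place the threshold at
$$\pi_0=\sqrt{\frac{\max\{1,\ 4\log n/m\}}{np}}.$$
For large $m$, Theorem 6 of [5] requires $\pi_0>c/\sqrt{np}$ with an unspecified constant $c$, and gives success probability 0.99. The value $d\pi_0^2=1$ is the spectral threshold for nontrivial correlation [19]. Theorem 1 reaches exact recovery at that threshold.

Chen, Suh and Goldsmith [6, Theorem 1] proved that, for positive symmetric $P$ and fixed $\delta'>0$, maximum likelihood succeeds whenever
$$dh\ge(1+\delta')\log(2n)+2\log(m-1).\tag{3}$$
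In the regime above, part 3 therefore exhibits a gap once $m\ge(4+\epsilon)\log n$. This answers the question at the end of [5, Section 3.4] within the low-degree framework.

### 3.2 General noise models

#### 3.2.1 Performance guarantee

Our main result is the following.

**Theorem 2.** *Fix $\epsilon\in(0,1)$, and let $m$, $p$, $P$ and $x$ depend arbitrarily on $n$. If*
$$nph\ge(1+\epsilon)\max\{\log n,\,m\},$$
*then the algorithm of Section 2 achieves exact recovery in time $n^{O(1/\epsilon)}$.*

Theorem 5 of [5] dispenses with (A1) by adding uniform noise to the data, but retains (A2). That device cannot work in general. For example, take $m=4$, $p=1$ and $P=(\frac{1-s}2,s,\frac{1-s}2,0)$ with $s=2\log n/n$. Then $h=s$, so Theorem 2 applies. Adding a constant amount of uniform noise reduces $h$ to $O(s^2)$, which makes exact recovery impossible.

Optimal efficient recovery is also known for labeled block models with a fixed number of communities and bounded likelihood ratios [21], and for cyclic synchronization with Gaussian noise [9]. Larsen et al. [14] obtain order-optimal bounds for the corruption model with a designed set of queries. Cifuentes and Li [8] recently proved minimax-optimal exactness of the non-unique games relaxation for joint alignment. To our knowledge, no earlier result covers arbitrary noise or identifies the admissible range of $m$.

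#### 3.2.2 Why the algorithm works

Without (A1) and (A2), some events are informative only after the labels are roughly known. Stage 1 therefore rebuilds its scores at every Hellinger scale. At scale $r$ it needs degree of order $M/r^2$, so the coarse scales use few vertices.

The last scale must use nearly all of the data. The signal strengths $d\theta_\chi$ sum to at least about $dh$, which exceeds the number of characters. So either one character is very strong and cheaply narrows the search, or many characters exceed the spectral threshold $d\theta_\chi=1$. In both cases we obtain short lists, and the list SDP resolves them.

#### 3.2.3 Optimality

The term $\log n$ is necessary for every instance. The next theorem extends [5, Theorem 4] to arbitrary $m$, $p$ and $P$.

**Theorem 3.** *Fix $\epsilon\in(0,1)$. If $dh\le(1-\epsilon)\log n$ and $x$ is uniform, then every estimator recovers $x$ up to a shift with probability $o(1)$.*

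The term $m$ is computational. Put
$$\hat P(k)=\sum_yP(y)e^{2\pi\mathrm iky/m},\qquad\theta=\max_{k\ne0}|\hat P(k)|^2,\qquad\beta=\frac1{m^2}\sum_y\frac1{P(y)}\ge1.$$

**Theorem 4.** *Fix $\epsilon\in(0,1)$. Suppose that $P\ge a/m$ for some $a>0$, that $d\theta\beta\le1-\epsilon$, and that $2m(D+1)^5\le an$. Then degree $D$ fails, with the $O(1/n)$ term at most $2/(\epsilon n)$.*

**Corollary 1.** *Fix $\epsilon\in(0,1)$, and let $m\to\infty$ with $m\le\sqrt n$. There are $P$ and $p$ with $dh=(1-\epsilon)m$ for which degree $n^{1/21}$ fails. If also $(1-\epsilon)m\ge(1+\epsilon)\log n$, then maximum likelihood achieves exact recovery on this instance.*

*Proof.* Let $a=m^{-1/2}$ and $P(0)=a/m$, and let $P$ be constant elsewhere. Then $h\sim1/m$, $\theta=(1-a)^2/(m-1)^2$ and $\beta\to1$. The choice $d=(1-\epsilon)m/h$ is at most $n$ for large $n$, and it gives $d\theta\beta\to1-\epsilon$. Apply Theorem 4 with $\epsilon/2$, and then (3). ∎

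Earlier low-degree bounds for synchronization concern detection over fixed groups [12, 13], or Gaussian observations at $n^{o(1)}$ frequencies [15]. Block models with many communities are treated in [7].

## 4 Preliminaries and notation

Constants implicit in $\lesssim$ may depend on $\epsilon$, and $n$ is assumed large. We call a set of pairs *fresh* if its observations are independent of the other inputs to a step. We condition on those inputs throughout. Errors are measured by
$$\mathcal L(\hat x,U)=\min_{c\in G}\frac1{|U|}\sum_{j\in U}\rho^2(\hat x_j-x_j-c).$$

For distributions $Q,R$, write $R=Q+2\sqrt Q\,\Delta+\Delta^2\le2Q+2\Delta^2$, where $\Delta=\sqrt R-\sqrt Q$. With $H=H(R,Q)$, Cauchy–Schwarz gives, for every function $g$,
$$|\mathbb E_Rg-\mathbb E_Qg|\le2\|g\|_\infty H^2+H\sqrt{8\,\mathbb E_Q|g|^2},\qquad\mathbb E_R|g|^2\le2\,\mathbb E_Q|g|^2+4\|g\|_\infty^2H^2.\tag{4}$$

The next three lemmas describe the building blocks. They are proved in the appendices.

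**Lemma 1 (voting).** *Suppose that the pairs joining $i$ to $U$ are fresh, and let $c$ attain $\mathcal L=\mathcal L(\hat x,U)$. For every $r>0$ with $r^2\ge6\mathcal L/\tau^2$,*
$$\mathbb P\{\rho(\hat x_i-x_i-c)\ge r\}\le m\,e^{-(1-4\tau)|U|pr^2}.$$
*If $\mathcal L\le\tau^2h/6$ and $|U|ph\ge2$, then also $\mathbb E\rho^2(\hat x_i-x_i-c)\le mh\,e^{-|U|ph/2}$.*

**Lemma 2 (list SDP).** *Suppose that the pairs within $U$ are fresh, that $|\mathcal D_{ij}|\le N$, and that $\rho(l-x_i+x_j)\le r$ for all $l\in\mathcal D_{ij}$. If $x_i-x_j\in\mathcal D_{ij}$ for all but a fraction $t$ of the pairs, then*
$$\mathbb E\mathcal L(\hat x,U)\lesssim r^2\Big(\sqrt{\frac N{|U|pr^2}}+t\log(2N)\Big)^{1/2}.$$

For the path sums, write $e_j=x_j-x_o-z_j$. Call $j$ *clean* if $e_j\in K$, and *dirty* otherwise. Let $\kappa=\max\{|\hat P_C(\psi)|:C\in\mathcal C,\ \psi\ne1\}$.

**Lemma 3 (path sums).** *Let $u=|U|\ge n/\log^5n$, and suppose that the pairs used by the paths are fresh. Assume that $up\theta_\chi\ge\lambda\ge1+\epsilon/4$ for all $\chi\in S$. Let $t$ be the fraction of dirty vertices in $U$. Suppose that some $\Gamma\ge1$ with $Lt\Gamma^4\le1$ satisfies*
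$$|\mathbb EY^\chi_{jk}|\le\Gamma,\qquad\mathbb E|Y^\chi_{jk}|^2\le\Gamma/(p\theta_\chi)$$
*for all these pairs and all $\chi\in S$. If $i$ is clean, then*
$$\mathbb E|\Phi_i(e_i)-1|^2\lesssim\frac1\lambda\Big(\frac1{|S|}+\kappa\Big)+\frac1u+Lt\Gamma^4,\qquad\mathbb E\sum_{l\in K}|\Phi_i(l)|^2\lesssim\frac{|K|}{|S|}.$$

The last lemma links the Hellinger distance to the spectral threshold.

**Lemma 4.** *For all $K$ and $\mathcal C$, we have $\sum_{\chi\ne1}\theta_\chi\ge(1-1/|K|)h-\sum_{C\notin\mathcal C}P(C)$.*

*Proof.* For each coset of positive mass, Parseval's identity gives
$$\sum_{\chi\ne1}|\hat P_C(\chi)|^2=|K|\sum_a\Big(P_C(a)-\frac1{|K|}\Big)^2\ge\sum_a\big(\sqrt{P_C(a)}-|K|^{-1/2}\big)^2.$$
The last sum can only decrease if we replace $|K|^{-1/2}$ by the mean of $\sqrt{P_C}$. It then equals $|K|^{-1}\sum_{l\in K}H^2(P_C,(P_C)_l)$. Multiply by $P(C)$ and sum over $C\in\mathcal C$. The claim follows from $H^2\le1$ and the identity $\rho^2(l)=\sum_CP(C)H^2(P_C,(P_C)_l)$ for $l\in K$. ∎

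## 5 Voting stage

We analyze the last stage first. By construction, every step within a run reads fresh pairs.

**Proposition 1.** *Suppose that $dh\ge(1+\epsilon)\log n$, that $\log m=o(dh)$, and that $\mathcal L(\hat x,V_{\rm anc})/h\to0$ in probability. Then Stage 3 recovers $V_{\rm tar}$, up to a common shift, with probability $1-o(1)$.*

*Proof.* Since $me^{-\gamma dh/2}\to0$, the second bound of Lemma 1 and Markov's inequality give $\mathcal L(\hat x,V_{\rm rel})/h\to0$ in probability. The same argument then gives $\mathcal L(\hat x,V')/h\to0$.

Now $|V'|\ge(1-4\gamma)n$. Apply the first bound of Lemma 1 with $r^2=h$. The probability of any error in $V_{\rm tar}$ is at most $o(1)+nm\,e^{-(1-0.08\epsilon)dh}$. This tends to zero because $\log n\le(1-\epsilon/2)dh$. ∎

Under the hypothesis of Theorem 2 we have $\log m=o(dh)$, and there are only $O(1/\epsilon)$ runs. It therefore remains to show that Stages 1 and 2 deliver $\mathcal L(\hat x,V_{\rm anc})/h\to0$.

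## 6 Initialization

### 6.1 Localization

We claim that, with probability $1-o(1)$, Stage 1 maintains the following invariant: for some $c$, every active vertex obeys $\rho(\hat x_i-x_i-c)\le r$. This is trivial when $r=1$.

Assume the invariant at scale $r$, and let $\omega=r^2/h>\log M$. The block $U$ satisfies $|U|pr^2\ge M\sqrt\omega$. Each list contains the true difference and lies within $4r$ of it. Lemma 2, with $N=m$ and $t=0$, gives $\mathbb E\mathcal L(\hat x,U)\lesssim r^2\omega^{-1/8}$.

By Markov's inequality and Lemma 1 with radius $r/2$, the invariant fails at the next scale with probability at most
$$O(\omega^{-1/8})+nm\,e^{-M\sqrt\omega/8}.$$
The values of $\omega$ form a geometric sequence bounded below by $\log M$, and $nm\le e^{2M}$. So the failure probabilities sum to $o(1)$. The blocks have total size $O(n/\sqrt{\log M})$.

From now on, we condition on the success of Stage 1. Then $x_i-x_o\in B_i$ for every active $i$. Since $z_i$ never leaves $B_i$, we have $\rho(e_i)\le4r_*$ throughout Stage 2.

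### 6.2 Constructing the lists

The sequence of subgroups and blocks does not depend on the data. Case (b) occurs at most $\log_2M$ times, so it consumes $O(n/\log M)$ vertices in total.

**The effect of dirty vertices.** Every character used has $\theta_\chi\ge1/d$. For $j<k$, the variable $y_{jk}-z_j+z_k$ has law $R=P_{e_j-e_k}$, and
$$H^2(R,P)\le64h\log M\le128\,\theta_\chi M\log M.$$
By (1) and (4), the moment conditions of Lemma 3 hold with $\Gamma=M^2$. Since $L\lesssim M$, any block with $t\le M^{-12}$ satisfies $Lt\Gamma^4\lesssim M^{-3}$.

**Case (b).** Suppose that all blocks in this round have $t\le M^{-12}$, and let $i$ be clean. Lemma 3 with $S=\{\chi\}$ gives
$$\mathbb E|W_i^\chi-\chi(e_i)|^2\lesssim M^{-0.1}\log^4M.$$
Each block therefore estimates $\chi(e_i)$ to within $M^{-0.04}$ with probability at least 0.9. The estimates from different blocks are independent. Hence, for an absolute constant $c_0>0$,
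$$\mathbb P\big\{|\hat W_i-\chi(e_i)|>2M^{-0.04}\big\}\le e^{-c_0\log^2M}.\tag{5}$$

Suppose that the event in (5) does not occur.

- If $\chi$ has order at most $M^{0.03}$, its values are at least $4M^{-0.03}$ apart, so the nearest one is $\chi(e_i)$. An admissible $z_i'$ exists, because $x_i-x_o$ is one. After the update, $i$ is clean for $\ker\chi$.
- If the order is larger, then $e_i\in\Lambda_i$. Moreover, $\chi$ always maps $\Lambda_i-\Lambda_j$ into an arc of length $O(M^{-0.04})$. Thus $|\Lambda_i-\Lambda_j|\lesssim|K|M^{-0.03}\le M^{0.97}$.

Initially all vertices are clean. By (5), the probability that a given vertex becomes dirty while all blocks used so far have $t\le M^{-12}$ is at most $e^{-c_0\log^2M}\log_2M$. There are $O(\log^3M)$ blocks. Markov's inequality and a union bound show that, with probability $1-o(1)$, every block and the set $V_{\rm anc}$ have dirty fraction at most $M^{-12}$ when they are used.

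**Case (c).** Here $|K|>M^{0.99}$, so there are at most $M^{0.01}$ cosets. The discarded cosets have total mass at most $hM^{-0.01}$. Lemma 4 gives
$$\sum_{\chi\ne1}d\theta_\chi\ge(1+\epsilon-o(1))M.$$
This sum has fewer than $M$ terms, each smaller than $M^{0.1}$. Consequently $|S|\ge\epsilon M^{0.9}/3$.

On each retained coset, every $\psi\ne1$ satisfies
$$|\hat P_C(\psi)|^2\le\frac{\theta_\psi}{P(C)}\le\frac{M^{0.12}}{dh}\le M^{-0.88},$$
so $\kappa\le M^{-0.4}$. The block has at least $(1-4\gamma)n$ vertices, so we may take $\lambda=1+\epsilon/4$. For clean $i$, Lemma 3 yields
$$\mathbb E|\Phi_i(e_i)-1|^2\lesssim M^{-0.4},\qquad\mathbb E\sum_l|\Phi_i(l)|^2\lesssim M^{0.1}.$$
By Markov's inequality, $e_i\in\Lambda_i$ except with probability $O(M^{-0.1})$. In addition, $|\Lambda_i-\Lambda_j|\le M^{0.4}$.

**Conclusion.** In case (a), every clean vertex has $e_i\in\Lambda_i$. So, however Stage 2 stops, $|\mathcal D_{ij}|\le M^{0.99}+1$. With probability $1-o(1)$, all but a fraction $M^{-0.05}$ of the pairs in $V_{\rm anc}$ have $x_i-x_j\in\mathcal D_{ij}$. Every list lies within $8r_*$ of the true difference. On this event, Lemma 2 gives
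$$\mathbb E\mathcal L(\hat x,V_{\rm anc})\lesssim h\log M\,\big(M^{-0.005}+M^{-0.05}\log M\big)^{1/2}=o(h).$$
Together with Proposition 1, this proves Theorem 2. ∎

### 6.3 Consequences for the random corruption model

Parts 2 and 3 of Theorem 1 follow from Theorems 3 and 4, since $\theta=\pi_0^2$, $a=1-\pi_0$ and $\beta\le1/(1-\pi_0)$. Part 1 follows from Theorem 2 when $m\le\log n$. Assume now that $m>\log n$.

Do not discard any observations, and replace Stages 1 and 2 by a single path computation. Take $K=G$ and $z=0$, let $S$ contain all nontrivial characters, and let the block contain all unreserved vertices. Every vertex is clean, $\theta_\chi=\pi_0^2$ and $\kappa=\pi_0$. Since $d\pi_0\ge dh\ge\log n$, Lemma 3 gives
$$\mathbb E|\Phi_i(e_i)-1|^2\lesssim\frac1m+\frac1{d\pi_0}+\frac1n\lesssim\frac1{\log n},\qquad\mathbb E\sum_l|\Phi_i(l)|^2\lesssim1.$$

Form $\Lambda_i$ as in case (c), but with size limit $\log^{0.1}n$. Then $\mathbb P(e_i\notin\Lambda_i)\lesssim\log^{-0.1}n$. Run the list SDP on $V_{\rm anc}$ with $\mathcal D_{ij}=\{0\}\cup(\Lambda_i-\Lambda_j)$ and $r^2=h$. Lemma 2 gives $\mathcal L/h\to0$ in probability, which here means that a vanishing fraction of the labels is wrong. If $m\le\log^4n$, Proposition 1 finishes the proof.

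If $m>\log^4n$, replace each vote in Stage 3 by the plurality of the values $y_{ij}+\hat x_j$. Consider a voting set $U$ with $|U|\ge\gamma n$ and $o(|U|)$ wrong labels. Let $\mu=|U|p\pi_0\ge\gamma\log n$, and fix a small $\xi>0$. There are three kinds of votes.

1. **Corrupted votes.** For each label, their number is binomial with a common mean $b\le|U|p/m\le\mu^2/(\gamma m)$. It is within $\xi\mu$ of $b$ except with probability $n^{-\omega(1)}$. If $\mu\ge\log^2n$, this is Bernstein's inequality. Otherwise $b\le1/\gamma$, and we use the tail bound $(eb/\xi\mu)^{\xi\mu}$.
2. **Uncorrupted votes from wrongly labeled vertices.** Their total is binomial with mean $o(\mu)$. It exceeds $\xi\mu$ with probability $e^{-\omega(\mu)}$.
3. **Uncorrupted votes from correctly labeled vertices.** Their number is binomial with mean $(1-o(1))\mu$. It exceeds $4\xi\mu$ except with probability $e^{-(1-\xi')\mu}$, where $\xi'\to0$ as $\xi\to0$.

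A union bound over the $n^{O(1)}$ labels shows that a vertex is mislabeled with probability at most $e^{-(1-\xi')\mu}+n^{-\omega(1)}$. This is $o(1)$ in the first two votes. In the last vote $\mu\ge(1-4\gamma)(1+\epsilon)\log n$, so it is $o(1/n)$ for small enough $\xi$. ∎

## 7 Lower bounds

### 7.1 Minimax lower bound: proof of Theorem 3

Choose $l\ne0$ with $\rho^2(l)=h$. Let $Z_i\in[-\infty,\infty)$ be the log-likelihood ratio for adding $l$ to $x_i$ alone. The posterior mass of the true shift class is at most $(1+\sum_ie^{Z_i})^{-1}$. For any $\xi>0$, an estimator succeeds with probability at most $\xi$ plus the probability that this mass exceeds $\xi$. It therefore suffices to show that $\sum_ie^{Z_i}\to\infty$ in probability.

Let $I$ consist of the middle $u\sim n/\log^2n$ indices, with $n-u$ even. For $i\in I$, split $Z_i=Z_i^{\rm in}+Z_i^{\rm out}$ according to whether the other endpoint of a pair lies in $I$. We have
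$$\mathbb Ee^{Z_i^{\rm in}}\le1,\qquad\mathbb Ee^{Z_i^{\rm in}/2}=(1-ph)^{u-1}\to1.$$
Hence $\mathbb E(e^{Z_i^{\rm in}/2}-1)^2\to0$. With probability $1-o(1)$, at least $u/2$ vertices of $I$ have $Z_i^{\rm in}\ge-1$.

The variables $Z_i^{\rm out}$ are i.i.d. and independent of the pairs within $I$. Tilt their law by $e^{Z_i^{\rm out}/2}$; the normalizing constant is $(1-ph)^{n-u}$. Half of the pairs compare $P$ with $P_l$, and half compare $P$ with $P_{-l}$. Their tilted means cancel, because
$$\sum\sqrt{PP_l}\,\log\frac{P_l}P=-\sum\sqrt{PP_{-l}}\,\log\frac{P_{-l}}P.$$
The inequality $\sqrt{ab}\log^2(a/b)\le4(\sqrt a-\sqrt b)^2$ bounds the tilted variance by $8dh/(1-ph)\le9\log n$. With $T=5\sqrt{\log n}$, Chebyshev's inequality now gives
$$\mathbb P\{|Z_i^{\rm out}|\le T\}\ge\tfrac12(1-ph)^ne^{-T/2}\ge n^{-1+\epsilon-o(1)}.$$
So, with probability $1-o(1)$, at least $n^{\epsilon-o(1)}$ vertices have $Z_i\ge-T-1$. Therefore $\sum_ie^{Z_i}\ge n^{\epsilon-o(1)}$. ∎

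### 7.2 Low-degree lower bound: proof of Theorem 4

We use a dual certificate, as in Sohn and Wein [20]. The recursion below is related to the cumulant recursion of Schramm and Wein [18].

**Reduction to flows.** Condition on $\Omega$, and let $\zeta=e^{2\pi\mathrm i/m}$. A degree-$D$ estimator $f$ is a combination of the functions $\psi_\alpha(y)=\zeta^{\langle\alpha,y\rangle}$, where $\alpha\in G^\Omega$ has at most $D$ nonzero entries. Define the divergence by $(\partial\alpha)_i=\sum_{j>i}\alpha_{ij}-\sum_{j<i}\alpha_{ji}$. Then
$$\psi_\alpha(y)=\zeta^{\langle\partial\alpha,x\rangle}\psi_\alpha(\eta).$$
Terms with different divergences are therefore orthogonal.

For $k\ne0$, call $\alpha$ *admissible* if it has at most $D$ nonzero entries and $\partial\alpha=k(\delta_1-\delta_2)$. Let $f_k$ be the corresponding part of $f$. Writing $\varphi(l)=\sum_k\varphi_k\zeta^{kl}$, we get
$$\mathbb E\big[(f-\varphi(x_1-x_2))^2\mid\Omega\big]\ge\sum_{k\ne0}\mathbb E|f_k(\eta)-\varphi_k|^2.$$
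Suppose that $g(\eta)$ satisfies $\mathbb E[g\psi_\alpha(\eta)]=\mathbb E\psi_\alpha(\eta)$ for every admissible $\alpha$. Then $|\mathbb Ef_k(\eta)|^2\le\mathbb E|g|^2\,\mathbb E|f_k(\eta)|^2$, so the $k$th term is at least $(1-\mathbb E|g|^2)|\varphi_k|^2$. It suffices to construct $g$ with $\mathbb E|g|^2\le2/(\epsilon n)$ on average over $\Omega$.

**The certificate.** Write $\alpha\preceq\alpha'$ if $\alpha$ is obtained by setting some entries of $\alpha'$ to zero. Define $\mu_\alpha$ on admissible vectors by the equations $\sum_{\alpha\preceq\alpha'}\mu_\alpha=1$, where both $\alpha$ and $\alpha'$ are admissible. Put
$$\hat P_\alpha=\prod_e\hat P(\alpha_e),\qquad w_\alpha=\prod_{e:\,\alpha_e\ne0}\frac{\zeta^{-\alpha_e\eta_e}}{mP(\eta_e)},\qquad g=\sum_\alpha\mu_\alpha\hat P_\alpha w_\alpha.$$
Since $\mathbb E[w_\alpha\psi_{\alpha'}(\eta)]=\mathbb 1\{\alpha\preceq\alpha'\}\hat P_{\alpha'-\alpha}$, we have $\mathbb E[g\psi_{\alpha'}(\eta)]=\hat P_{\alpha'}$, as required.

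Vertices 1 and 2 lie in the same component of the support of any admissible $\alpha'$. Let $\alpha^0$ be the restriction of $\alpha'$ to that component. Every admissible $\alpha\preceq\alpha'$ with connected support satisfies $\alpha\preceq\alpha^0$. By induction, $\mu_{\alpha'}=0$ whenever the support of $\alpha'$ is disconnected.

Now fix a connected support $\mathcal H$ with $s$ edges and $s-c+1$ vertices, and choose a spanning tree. An admissible vector supported in $\mathcal H$ is determined by its values on the $c$ edges outside the tree. In particular, there are at most $m^c$ such vectors.

Unrolling the recursion writes $\mu_\alpha$ as a signed count of the chains ending at $\alpha$. Each step of a chain adds a non-tree edge, and the chain is determined by the times at which these edges first appear. Hence $|\mu_\alpha|\le(c+1)^c\le(D+1)^c$.

**The norm.** Functions $w_\alpha$ with different supports are orthogonal. For the support $\mathcal H$, use $1/(m^2P)\le1/(am)$ on the non-tree edges, and sum over their noise values by Parseval's identity. Summing over the value of each tree edge then contributes a factor $\beta$. This gives
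$$\mathbb E\Big|\sum_{\operatorname{supp}\alpha=\mathcal H}\mu_\alpha\hat P_\alpha w_\alpha\Big|^2\le a^{-c}\beta^s\sum_{\operatorname{supp}\alpha=\mathcal H}|\mu_\alpha\hat P_\alpha|^2\le(\theta\beta)^s\Big(\frac{m(D+1)^2}a\Big)^c.$$

Every vertex of $\mathcal H$ other than 1 and 2 has degree at least two. So $\mathcal H$ can be built from a path between 1 and 2 by adding $c$ walks, each starting at an old vertex and stopping when it first hits a vertex already visited. Each walk has at most $(D+1)^3$ choices of length and endpoints. There are thus at most $n^{s-c-1}(D+1)^{3c}$ such graphs, and each lies in $\Omega$ with probability $p^s$. Altogether,
$$\mathbb E|g|^2\le\frac1n\sum_{s\ge1}(d\theta\beta)^s\sum_{c\ge0}\Big(\frac{m(D+1)^5}{an}\Big)^c\le\frac2{\epsilon n}.\qquad∎$$

## 8 Discussion

Theorems 2 and 3 determine the threshold for efficient exact recovery under every noise law when $m\le\log n$. For larger $m$, the condition $dh>m$ is optimal only in the worst case over the noise. We have shown this for $m\le\sqrt n$, and only against low-degree estimators. Particular noise laws allow more, as Theorem 1 shows, and a formula for the computational threshold of each individual law remains open.

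The corruption model with $m$ comparable to or larger than $n$ is also open, since Theorem 4 does not apply there. Finally, it would be valuable to attain our guarantees in nearly linear time, as the projected power method does under (A1) and (A2).

## Appendix A: Proof of Lemma 1

Let $Q,Q',R$ be distributions, and write $a=\sqrt Q$ and $b=\sqrt{Q'}$. Then $\phi_{Q,Q'}=1+(1-\tau)s$, where $s=(b-a)/(a+\tau b)$ with $0/0=0$. We have $|s|\le1/\tau$ and $\mathbb E_Qs^2\le2H^2(Q,Q')$. The identity
$$\frac{a^2}{a+\tau b}=\frac a{1+\tau}+\frac{\tau a(a-b)}{(1+\tau)(a+\tau b)}$$
gives $\mathbb E_Qs\le\frac1{1+\tau}\sum a(b-a)=-H^2(Q,Q')/(1+\tau)$. By (4),
$$\mathbb E_Rs-\mathbb E_Qs\le\tfrac2\tau H^2(R,Q)+4H(R,Q)H(Q,Q')\le\tfrac6\tau H^2(R,Q)+\tau H^2(Q,Q').$$
Therefore
$$\mathbb E_R\,\phi_{Q,Q'}\le1-(1-3\tau)H^2(Q,Q')+\tfrac6\tau H^2(R,Q).$$

Let $a^*=x_i+c$. The true law of $y_{ij}$ is at Hellinger distance $\rho(\hat x_j-x_j-c)$ from $P^{ij}_{a^*-\hat x_j}$. By independence and Markov's inequality,
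$$\mathbb P\{a^*+l\text{ beats }a^*\}\le\exp\big(-|U|p\,[(1-3\tau)\rho^2(l)-6\mathcal L/\tau]\big).$$
This is at most $e^{-(1-4\tau)|U|p\rho^2(l)}$ whenever $\rho^2(l)\ge6\mathcal L/\tau^2$.

Since $\phi_{Q',Q}=1/\phi_{Q,Q'}$, one of $\hat x_i$ and $a^*$ beats the other. In either case $\rho(\hat x_i-a^*)\le\operatorname{rad}(a^*)$, because $\hat x_i$ minimizes $\operatorname{rad}$. A union bound proves the first claim. For the second,
$$\mathbb E\operatorname{rad}(a^*)^2\le\sum_{l\ne0}\rho^2(l)\,e^{-|U|p\rho^2(l)/2},$$
and the function $v\mapsto ve^{-|U|pv/2}$ is decreasing for $v\ge h$. ∎

## Appendix B: Proof of Lemma 2

Fix a pair and suppress its indices. Let $l^*$ be the true difference, and put $\bar P_l=(P_l+Q)/2$. By convexity, $H(P_{l^*},Q)\le r$. Hence $H(P_l,Q)\le2r$ for $l\in\mathcal D$.

**Separation.** Suppose that $l^*\in\mathcal D$. For $l\in\mathcal D$, we have $\mathbb EF(l)=2p\,\mathbb E_{\bar P_{l^*}}g_l$. It follows that $\mathbb EF(l^*)\ge0$ and
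$$\mathbb EF(l^*)-\mathbb EF(l)=2p\,\mathsf{KL}(\bar P_{l^*}\|\bar P_l)\ge4pH^2(\bar P_{l^*},\bar P_l).$$
Write $a,b,q$ for the square roots of $P_{l^*},P_l,Q$, and let $\Delta=\sqrt{\bar P_{l^*}}-\sqrt{\bar P_l}$. Then
$$|a^2-b^2|\le\sqrt2\,|\Delta|\,(a+b+2q)\le\sqrt2\,|\Delta|\,\big(3(a+b)+2|q-a|\big).$$
Multiplying by $|a-b|/(a+b)\le1$ gives $(a-b)^2\le\sqrt2\,|\Delta|\,(3|a-b|+2|q-a|)$. Summing and applying Cauchy–Schwarz, we obtain $\rho^2(l-l^*)\le5\sqrt2\,r\,H(\bar P_{l^*},\bar P_l)$. Consequently,
$$\mathbb EF(l^*)-\mathbb EF(l)\ge\begin{cases}p\,\rho^4(l-l^*)/(13r^2),&l\in\mathcal D,\\pr^2,&l\notin\mathcal D.\end{cases}\tag{6}$$

**Moments.** The following bounds do not require $l^*\in\mathcal D$. For $s\ge0$,
$$\Big|\log\frac{1+s^2}2\Big|\le|s-1|,\qquad0\le\frac{s^2-1}2-\log\frac{1+s^2}2\le(s-1)^2.$$
Taking $s=\sqrt{P_l/Q}$ shows that $\mathbb E_Qg_l^2$ and $|\mathbb E_Qg_l|$ are both at most $8r^2$ for $l\in\mathcal D$. Also $\|g_l\|_\infty\le\log(2N)$. By (4),
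$$|\mathbb EF(l)|\lesssim pr^2\log(2N)\quad\text{for all }l.\tag{7}$$

Next, let $v=|\mathcal D|^{-1}\sum_{l\in\mathcal D}g_l^2$. The average of $P_l/Q$ over $\mathcal D$ is 1 on the support of $Q$, so the first scalar inequality gives $v\le2$. Also $\mathbb E_Qv\le8r^2$. Applying (4) to $\sqrt v$ gives $\mathbb E_{P_{l^*}}v\le24r^2$. The scores outside $\mathcal D$ are deterministic, and so
$$\sum_{l\in G}\operatorname{Var}F(l)\le64Npr^2.\tag{8}$$

**Fluctuations.** We follow the method of Guédon and Vershynin [10], one character at a time. Let $u=|U|$, and expand $F_{ij}-\mathbb EF_{ij}=\sum_\chi a^\chi_{ij}\chi$. Let $Z$ be the largest absolute deviation of the objective from its mean over all feasible $\nu$.

Grothendieck's inequality states that, for real $a_{ij}$ and unit vectors $v_i,w_j$ in a real inner product space,
$$\Big|\sum a_{ij}\langle v_i,w_j\rangle\Big|\le2\max_{s,s'\in\{\pm1\}^u}\Big|\sum a_{ij}s_is_j'\Big|.$$
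Each $X^\chi$ is a Gram matrix of complex unit vectors. Treating real and imaginary parts separately, we get
$$Z\lesssim\sum_\chi\max_{s,s'}\Big|\sum_{i<j}a^\chi_{ij}s_is'_j\Big|.$$
By symmetrization and Hoeffding's inequality over the $4^u$ sign choices, each maximum has expectation $O\big((u\sum_{i<j}\mathbb E|a_{ij}^\chi|^2)^{1/2}\big)$. Cauchy–Schwarz over $\chi$, Parseval's identity and (8) then give
$$\mathbb EZ\lesssim\Big(u\sum_{i<j}\sum_l\operatorname{Var}F_{ij}(l)\Big)^{1/2}\lesssim\sqrt{u^3Npr^2}.$$

**Rounding.** The point masses at the true differences are feasible. So the optimizer falls short of them by at most $2Z$ in the mean objective. Use (6) for the pairs whose list contains the truth, and (7) for the others. Since $\rho(\hat l_{ij}-x_i+x_j)\le r$ always holds, we obtain
$$\binom u2^{-1}\sum_{i<j}\mathbb E\rho^4(\hat l_{ij}-x_i+x_j)\lesssim r^4\Big(\sqrt{\frac N{upr^2}}+t\log(2N)\Big).$$
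Take $c=-x_j$ for the random reference vertex $j$, and apply Jensen's inequality. An additive error of $1/n$ in solving the SDP is absorbed by the bound on $\mathbb EZ$ in all our applications. ∎

## Appendix C: Proof of Lemma 3

**The weights.** Draw $\lceil n^3e^{2L}\rceil$ independent uniform colorings of $U$ with $L-1$ colors. Let $w_\sigma$ be the fraction of colorings under which the interior vertices of $\sigma$ have distinct colors, divided by its expectation $(L-1)!/(L-1)^{L-1}\ge e^{-L}$. By Hoeffding's inequality, all $w_\sigma$ lie within $1/n$ of 1, except with probability $2n^Le^{-2n}$. We condition on this event.

For each coloring, dynamic programming over subsets of colors evaluates the path sum in time $2^Ln^{O(1)}$. The total time is $n^{O(1/\epsilon)}$.

**Counting pairs of paths.** The edges shared by two distinct paths $\sigma,\sigma'$ form vertex-disjoint maximal runs. A *pattern* records the lengths $a,a'\ge0$ of the runs at $i$ and $o$. For each other run, it records the length $\ell\ge1$, the position in both paths, and the direction. The last two items have at most $2L^2$ choices per run.

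Given its pattern, the pair is determined by $f=2(L-1)-a-a'-\sum(\ell+1)$ free vertices of $U$. We treat $\sigma=\sigma'$ as one more pattern, with $f=L-1$. Let $s$ denote the number of shared edges. For $q=b/u\le1/(1+\epsilon/4)$,
$$\sum_{\text{patterns with }s\ge1}b^su^{f-2(L-1)}\le\frac1{(1-q)^2}\sum_{k\ge0}\Big(\frac{2L^2q}{(1-q)u}\Big)^k-1+uq^L\lesssim\frac bu.\tag{9}$$
The last step uses $L^2=o(u)$ and $uq^{L-1}\le1$.

**Clean paths.** By (1), clean vertices $j<k$ satisfy $Y^\chi_{jk}=\chi(e_j-e_k)\xi^\chi_{jk}$, where
$$\xi_{jk}^\chi=\frac{\mathbb 1\{(j,k)\in\Omega\}\,g_\chi(\eta_{jk})}{p\theta_\chi},\qquad\mathbb E\xi_{jk}^\chi=1.$$
Put $\xi^\chi_{kj}=\overline{\xi^\chi_{jk}}$. Summing coset by coset and applying Cauchy–Schwarz gives, for $\chi'\notin\{\chi,\bar\chi\}$,
$$\max\Big\{\big|\mathbb E\,\xi^\chi\overline{\xi^{\chi'}}\big|,\ \big|\mathbb E\,\xi^\chi\xi^{\chi'}\big|\Big\}\le\frac\kappa{p\sqrt{\theta_\chi\theta_{\chi'}}}\le\frac{\kappa u}\lambda.$$
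For all $\chi,\chi'\in S$, the same bound holds with 1 in place of $\kappa$.

The phases telescope along a clean path. We may therefore write $W_i^\chi=\chi(e_i)(1+V^\chi)+\Delta^\chi$, where
$$V^\chi=u^{-(L-1)}\sum_{\sigma\text{ clean}}w_\sigma\Big(\prod_{(j,k)\in\sigma}\xi^\chi_{jk}-1\Big).$$
Paths with no common edge are uncorrelated. Applying (9) with $b=\kappa u/\lambda$ and with $b=1$ gives
$$\big|\mathbb E\,V^\chi\overline{V^{\chi'}}\big|\lesssim\frac\kappa\lambda+\frac1u\qquad(\chi'\notin\{\chi,\bar\chi\}).$$
For the remaining pairs $(\chi,\chi')$, of which there are at most $2|S|$, the bound holds with 1 in place of $\kappa$.

**The remainder.** The term $\Delta^\chi$ has two parts. The first is deterministic, and arises because the normalized weights of the clean paths do not sum exactly to 1. Its size is $O(L^2/u+Lt)$.

The second part is the sum over paths containing a dirty vertex. Each vertex meets at most four edges of $\sigma\cup\sigma'$. So a pair with $s$ shared edges and $k$ dirty vertices contributes $O((u/\lambda)^s\Gamma^{4k})$ to the unnormalized second moment. For a fixed pattern, the sum of $\Gamma^{4k}$ over choices of free vertices with $k\ge1$ is at most
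$$u^f\big[(1-t+t\Gamma^4)^f-(1-t)^f\big]\lesssim u^fLt\Gamma^4,$$
since $f\le2L$ and $Lt\Gamma^4\le1$. Summing over patterns by (9), including the pattern with $s=0$, we find that $\mathbb E|\Delta^\chi|^2\lesssim1/u+Lt\Gamma^4$.

Averaging over $\chi\in S$ proves the first claim. These bounds also give $\mathbb E|W_i^\chi|^2\lesssim1$. The second claim then follows from the identity $\sum_{l\in K}|\Phi_i(l)|^2=|K||S|^{-2}\sum_{\chi\in S}|W_i^\chi|^2$. ∎
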